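\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\si{\sigma}
\def\vh{\varphi}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cJ{\mathcal{J}}
\def\ul{\underline}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sobolev regularity of roots: a short proof]
{A short proof of the optimal Sobolev regularity of roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Parusi\'nski and Rainer proved that a continuous root of a monic complex
  polynomial of degree $n$ with $C^{n-1,1}$ coefficients on an interval lies in
  $W^{1,p}$ for all $1\le p<n/(n-1)$, with a uniform bound. We give a short
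  self-contained proof of this theorem, including the estimate for radicals on
  which it rests. The proof is an induction on the degree for a scale invariant
  inequality. This inequality also places the derivative of the root in weak
  $L^{n/(n-1)}$, and it answers two questions of Parusi\'nski and Rainer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the regularity of the continuous roots of
\begin{equation} \label{poly}
  P_{a(t)}(Z) = Z^n + \sum_{j=1}^n a_j(t) Z^{n-j},
\end{equation}
where the $a_j$ are complex valued differentiable functions of a real variable
$t$. The question is relevant to the solvability of pseudo-differential systems
\cite{Spagnolo00}. It was first understood in particular situations:
\begin{itemize}
  \item for polynomials all of whose roots are real (Bronshtein
  \cite{Bronshtein79}),
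  \item for radicals of real functions (Colombini, Jannelli, and Spagnolo
  \cite{CJS83}, Tarama \cite{Tarama00}, and, in sharp form, Ghisi and Gobbino
  \cite{GG13}),
  \item in degrees two and three (Spagnolo \cite{Spagnolo99}).
\end{itemize}
For general polynomials with sufficiently smooth coefficients, the absolute
continuity of the roots was proved by Parusi\'nski and Rainer \cite{PR16}, by
resolution of singularities, and also by Colombini, Orr\`u, and Pernazza
\cite{COP17}. The sharp result, Theorem~\ref{main} below, was obtained by
Parusi\'nski and Rainer in \cite{PR18}; see also the survey \cite{PR23}. It
underlies their recent work on the continuity of the solution map
\cite{PR24,PR26}. We know of no earlier proof other than that of \cite{PR18}.
Our aim is to give a much shorter one.

\subsection{Main results}

We prove the following theorem.

\begin{theorem}[{Parusi\'nski and Rainer \cite[Theorem 1]{PR18}}] \label{main}
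  Suppose that $a_1,\dots,a_n \in C^{n-1,1}([\al,\be])$, where
  $-\infty<\al<\be<\infty$, and that $\la : (\al,\be) \to \C$ is a continuous
  root of \eqref{poly}. Then $\la$ is absolutely continuous on $(\al,\be)$. For
  each $1 \le p < n/(n-1)$ we have $\la \in W^{1,p}((\al,\be))$ and
  \begin{equation} \label{bound}
    \|\la'\|_{L^p((\al,\be))} \le C(n,p) \max\{1,(\be-\al)^{1/p}\}
    \max_{1\le j\le n} \|a_j\|^{1/j}_{C^{n-1,1}([\al,\be])}.
  \end{equation}
\end{theorem}

The equation $Z^n=t$ shows that $p=n/(n-1)$ must be excluded, and
\cite[Example~4.4]{GG13} shows that $C^{n-1,1}$ cannot be replaced by
$C^{n-1,\gamma}$ with $\gamma<1$.

We deduce Theorem~\ref{main} from a stronger statement which is better suited
to induction. Let $|E|$ denote the Lebesgue measure of $E$. For a compact
interval $I$ and $f \in C^{n-1,1}(I)$ put
\begin{equation} \label{norm}
  \|f\|_{n,I} := \max_{0\le s\le n} |I|^s \|f^{(s)}\|_{L^\infty(I)}.
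\end{equation}

\begin{theorem} \label{endpoint}
  Let $I$ be a compact interval and $a_1,\dots,a_n \in C^{n-1,1}(I)$. Every
  continuous root $\la : I \to \C$ of \eqref{poly} is absolutely continuous,
  and for all measurable $E \subseteq I$,
  \begin{equation} \label{setbound}
    \int_E |\la'| \le C(n) \Big(\frac{|E|}{|I|}\Big)^{1/n}
    \max_{1\le j\le n} \|a_j\|_{n,I}^{1/j}.
  \end{equation}
\end{theorem}

\subsection{Two open problems}

Open Problems 1 and 2 in \cite{PR18} ask for a scale invariant estimate, and
whether $\la'$ lies in the weak Lebesgue space $L^{n/(n-1)}_w$, with an explicit
bound. Theorem~\ref{endpoint} answers both; we are not aware of an earlier
solution. Indeed, \eqref{setbound} is invariant under dilations of $t$ and of
$Z$, and for $n \ge 2$ the choice $E=\{|\la'|>u\}$ gives
\[
  \sup_{u>0}\, u\, \big|\{t \in I : |\la'(t)|>u\}\big|^{(n-1)/n}
  \le C(n)\, |I|^{-1/n} \max_{1\le j\le n} \|a_j\|_{n,I}^{1/j}.
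\]
Exhausting $(\al,\be)$ by compact intervals, we get the same bound with
$I=[\al,\be]$ in the setting of Theorem~\ref{main}.

\subsection{Strategy of the proof}

Assume that $I=[0,1]$, $a_1=0$, and $\|a_j\|_{n,I}\le 1$. We measure the size of
the roots by a function $\rho$ comparable to $\max_j |a_j|^{1/j}$. An estimate
for radicals shows that $w:=1+|\rho'|$ satisfies $\int_E w \le C|E|^{1/n}$,
which is the inequality we want for $|\la'|$. We cut the set $\{\rho>0\}$ into
intervals $J$ with $1 \le \int_J w/\rho \le 2$. On each of them we divide the
roots by $\max_J\rho$. The new coefficients are bounded in the norm
$\|\cdot\|_{n,J}$ and stay in a fixed compact set on which there is no
$n$-fold root. So the polynomial splits, and Theorem~\ref{endpoint} for the
factors yields
\[
  \int_{E\cap J} |\la'| \le C \Big(\frac{|E\cap J|}{|J|}\Big)^{1/(n-1)} \int_J w.
\]
Since $1/(n-1)>1/n$, these inequalities add up to \eqref{setbound}.

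Several ideas are taken from \cite{PR18}: the induction on the degree by
Tschirnhausen transformation and splitting, the use of compactness to make the
splitting uniform, the choice of intervals on which the radicals of the
coefficients vary by about their own size, and the interpolation of derivatives
on such intervals. The simplification comes from three changes.
\begin{enumerate}
  \item The induction hypothesis is Theorem~\ref{endpoint} itself. In
  \cite{PR18} it is an auxiliary statement on a polynomial together with one of
  its factors \cite[Proposition~3]{PR18}, whose proof splits the factor again
  and compares three generations of coefficients. Here we split once, and all we
  need to know about the factors is a bound for their norms.
  \item The intervals $J$ are the pieces of an explicit partition. This replaces
  the selection of a subcover of bounded overlap in \cite[Proposition~2]{PR18}.
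  \item We estimate $\int_E|\la'|$ instead of $L^p$-norms. In this form the case
  of radicals has a short direct proof, whereas \cite{PR18} invokes the theorem
  of Ghisi and Gobbino. No Glaeser inequalities are needed.
\end{enumerate}

\subsection{Structure of the paper}

Sections \ref{spaces} and \ref{polynomials} contain standard facts on functions
and on polynomials. The three ingredients of the proof are in Sections
\ref{radicals}, \ref{aftersplitting}, and \ref{specialcover}. They are combined
in Section~\ref{proofendpoint} to prove Theorem~\ref{endpoint}, and
Theorem~\ref{main} follows in Section~\ref{proofmain}. Beyond basic analysis,
the only result used without proof is the existence of continuous roots along an
interval, and it enters only in Section~\ref{proofmain}.

\section{Function spaces} \label{spaces}

We set up the notation and record three standard facts. Compact intervals are
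understood to have positive length. A constant $C(\cdots)$ depends only on the
listed quantities and may change from one occurrence to the next.

\subsection{H\"older spaces}

Let $I$ be a compact interval. The space $C^{n-1,1}(I)$ consists of the
$C^{n-1}$-functions $f : I \to \C$ for which $f^{(n-1)}$ is Lipschitz; then
$f^{(n)}$ exists almost everywhere and is bounded. As in \cite{PR18}, the norm
in \eqref{bound} is
\[
  \|f\|_{C^{n-1,1}(I)} = \max_{0\le s\le n-1}\|f^{(s)}\|_{L^\infty(I)}
  + \Lip_I(f^{(n-1)}).
\]
The norm \eqref{norm} is invariant under affine changes of the variable, and
$\|f\|_{m,J} \le \|f\|_{n,I}$ whenever $m \le n$ and $J \subseteq I$.

\begin{lemma} \label{calculus}
  Let $f,a_1,\dots,a_n \in C^{n-1,1}(I)$ and $a=(a_1,\dots,a_n)$.
  \begin{enumerate}
    \item $\|f\|_{n,I} \le C(n)\big(\|f\|_{L^\infty(I)}
    + |I|^n\|f^{(n)}\|_{L^\infty(I)}\big)$.
    \item Let $\|a_j\|_{n,I} \le M$ for all $j$, and let $\psi$ be holomorphic
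    near $a(I)$ with $|\partial^\gamma\psi|\le M'$ on $a(I)$ for $|\gamma|\le n$.
    Then $\psi\circ a \in C^{n-1,1}(I)$ and
    $\|\psi\circ a\|_{n,I} \le C(n,M,M')$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may take $I=[0,1]$. Then (2) follows from the chain and product rules. For
  (1), let $T$ be the Taylor polynomial of $f$ of order $n-1$ at $0$, so that
  $\|f-T\|_{n,I} \le \|f^{(n)}\|_{L^\infty}$. All norms on the polynomials of
  degree less than $n$ are equivalent, whence
  $\|T\|_{n,I} \le C(n)\|T\|_{L^\infty}
  \le C(n)(\|f\|_{L^\infty}+\|f^{(n)}\|_{L^\infty})$.
\end{proof}

\subsection{Lebesgue spaces}

Let $n\ge 2$ and $n':=n/(n-1)$. Suppose that $|I|=1$ and that
$\int_E |v| \le A|E|^{1/n}$ for all measurable $E\subseteq I$. Taking
$E=\{|v|>u\}$ we find $|\{|v|>u\}| \le (A/u)^{n'}$. Hence, for $1\le p<n'$,
\begin{equation} \label{Lp}
  \int_I |v|^p \le \int_0^\infty p\,u^{p-1}\min\{1,(A/u)^{n'}\}\,du
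  = \frac{n'}{n'-p}\,A^p.
\end{equation}

\subsection{Extension lemma}

The next lemma allows us to disregard zeros; compare \cite[Lemma~3.2]{GG13} and
\cite[Lemma~1]{PR18}.

\begin{lemma} \label{extend}
  Let $f : I \to \C$ be continuous and zero outside a relatively open set
  $U\subseteq I$. If $f$ is absolutely continuous on each compact interval in
  $U$ and $\int_U|f'|<\infty$, then $f$ is absolutely continuous on $I$, and
  $f'=0$ almost everywhere in $I\setminus U$.
\end{lemma}

\begin{proof}
  Both assertions follow from the inequality
  \[
    |f(t)-f(s)| \le \int_{U\cap(s,t)} |f'|, \qquad s<t,
  \]
  the second one by Lebesgue's differentiation theorem. If $(s,t)\subseteq U$,
  the inequality holds by continuity of $f$. Otherwise let $s'$ and $t'$ be the
  first and the last point of $[s,t]\setminus U$. Then $f(s')=f(t')=0$, and we
  apply the previous case to $(s,s')$ and $(t',t)$.
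\end{proof}

\section{Radicals of differentiable functions} \label{radicals}

The following proposition is a form of the theorem of Ghisi and Gobbino
\cite[Theorem~2.2]{GG13} for integer orders. Our proof adapts the older method
used for the total variation in \cite[Lemma~1]{CJS83} and \cite{Tarama00}:
induction on the order, intervals of monotonicity, and H\"older's inequality.
Carrying a set $E$ through that argument gives the sharp exponent.

\begin{proposition} \label{prop:radicals}
  Let $m\ge 1$ and let $g \in C^{m-1,1}([0,1])$ be real valued with
  $\|g\|_{m,[0,1]}\le 1$. Then $f:=|g|^{1/m}$ is absolutely continuous, and for
  all measurable $E\subseteq[0,1]$,
  \[
    \int_E |f'| \le 2^{m-1}|E|^{1/m}.
  \]
\end{proposition}

\begin{proof}
  If $m=1$, then $f$ is $1$-Lipschitz. Let $m\ge 2$. By induction,
  $h:=|g'|^{1/(m-1)}$ is absolutely continuous and $\int_0^1|h'|\le 2^{m-2}$.
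  Let $L$ run through the connected components of $\{g'\ne0\}$ and put
  $h_L:=\sup_L h$. Then
  \begin{equation} \label{heights}
    \sum_L h_L \le 2^{m-2}.
  \end{equation}
  Indeed, if $g'$ has no zero, the sum has a single term, which is at most $1$.
  Otherwise $h$ vanishes at an endpoint of each $L$, so that
  $h_L\le\int_L|h'|$.

  On $U:=\{g\ne0\}$ the function $f$ is $C^1$ and
  $|f'|=\frac1m|g|^{1/m-1}|g'|$. Fix $L$ and let $F:=g(E\cap L)$; then
  $|F|\le h_L^{m-1}|E\cap L|$. Since $g$ is strictly monotone on $L$, we may
  substitute $y=g(t)$. As $|y|^{1/m-1}$ is a decreasing function of $|y|$, we get
  \begin{align*}
    \int_{E\cap L\cap U}|f'| = \frac1m\int_F |y|^{1/m-1}\,dy
    &\le \frac1m\int_{-|F|/2}^{|F|/2}|y|^{1/m-1}\,dy \\
    &\le 2|F|^{1/m} \le 2\,h_L^{1-1/m}|E\cap L|^{1/m}.
  \end{align*}
  At the points of $U$ that lie in no $L$ we have $f'=0$. So H\"older's
  inequality and \eqref{heights} give
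  \[
    \int_{E\cap U}|f'| \le 2\Big(\sum_L h_L\Big)^{1-1/m}
    \Big(\sum_L|E\cap L|\Big)^{1/m} \le 2^{m-1}|E|^{1/m}.
  \]
  In particular $\int_U|f'|<\infty$, and Lemma~\ref{extend} completes the proof.
\end{proof}

\section{Preliminaries on polynomials} \label{polynomials}

In this section $n \ge 2$, and a point $a\in\C^n$ stands for the polynomial
$P_a(Z)=Z^n+\sum_{j=1}^n a_jZ^{n-j}$.

\subsection{Rescaling and Tschirnhausen transformation} \label{transformations}

Let $\la$ be a root of $P_a$. \emph{Rescaling by $r>0$} means passing to the
root $\la/r$ of $P_{\ul a}$, where $\ul a_j:=a_j/r^j$. The continuous function
\begin{equation} \label{size}
  \si(a) := \max_{1\le j\le n}\max\big\{|\Re a_j|^{1/j},|\Im a_j|^{1/j}\big\}
\end{equation}
vanishes only at $a=0$ and satisfies $\si(\ul a)=\si(a)/r$.

The \emph{Tschirnhausen transformation} passes to the root $\la+a_1/n$ of
$P_{\tilde a}(Z):=P_a(Z-a_1/n)$. Here $\tilde a_1=0$, and each $\tilde a_j$ is a
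polynomial in $a$ which depends only on $n$ and $j$.

\subsection{Splitting}

The following lemma is classical; see e.g.\ \cite[Section~4.2]{PR18}.

\begin{lemma} \label{split}
  Let $x\in\C^n\setminus\{0\}$ with $x_1=0$. There are an open ball $B$ around
  $x$, an integer $1\le k\le n-1$, and holomorphic maps $b : B\to\C^k$ and
  $c : B\to\C^{n-k}$, bounded together with their derivatives up to order $n$,
  such that for all $a\in B$ we have $P_a=P_{b(a)}P_{c(a)}$ and the two factors
  are coprime.
\end{lemma}

\begin{proof}
  The roots of $P_x$ have sum zero and are not all zero, so they are not all
  equal. Thus $P_x=P_{b^0}P_{c^0}$ with coprime monic factors of positive
  degrees $k$ and $n-k$. The differential of $(b,c)\mapsto P_bP_c$ at
  $(b^0,c^0)$ is $(Q,R)\mapsto QP_{c^0}+RP_{b^0}$, where $\deg Q<k$ and
  $\deg R<n-k$. If $QP_{c^0}+RP_{b^0}=0$, then $P_{b^0}$ divides $Q$, so that
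  $Q=R=0$. Hence the inverse function theorem provides $b$ and $c$ near $x$. On
  a small enough ball they have the required bounds, and the resultant of the
  two factors does not vanish.
\end{proof}

\subsection{Continuous roots} \label{kato}

If $a : I\to\C^n$ is continuous on an interval $I$, then there are continuous
functions $\la_1,\dots,\la_n : I\to\C$ with
$P_{a(t)}(Z)=\prod_{i=1}^n(Z-\la_i(t))$ for all $t \in I$; see
\cite[Ch.~II, Theorem~5.2]{Kato76}.

\section{The estimate after splitting} \label{aftersplitting}

Here we use the induction hypothesis. It improves the exponent $1/n$ to
$1/(n-1)$ for curves of coefficients in the compact set
\[
  K := \{x\in\C^n : x_1=0,\ e^{-2}\le\si(x)\le1\}.
\]

\begin{proposition} \label{prop:split}
  Let $n\ge2$ and assume that Theorem~\ref{endpoint} holds in all degrees less
  than $n$. Let $J$ be a compact interval and let $a : J\to K$ be of class
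  $C^{n-1,1}$ with $\|a_j\|_{n,J}\le M$ for all $j$. Then every continuous root
  $\la : J\to\C$ of $P_a$ is absolutely continuous, and for all measurable
  $E\subseteq J$,
  \[
    \int_E|\la'| \le C(n,M)\Big(\frac{|E|}{|J|}\Big)^{1/(n-1)}.
  \]
\end{proposition}

\begin{proof}
  Fix, depending only on $n$, a finite cover of $K$ by balls from
  Lemma~\ref{split} together with their maps $b$ and $c$. Let $\delta>0$ be a
  Lebesgue number of this cover, and let $N$ be the least integer greater than
  $\sqrt n\,M/\delta$. Divide $J$ into $N$ compact intervals of equal length, and
  let $J'$ be one of them. The diameter of $a(J')$ is at most
  $\sqrt n\,M/N<\delta$. So $a(J')$ lies in one of the balls, and
  \[
    P_{a(t)} = P_{b(a(t))}P_{c(a(t))}, \qquad t\in J'.
  \]
  The sets on which $\la$ is a root of the first and of the second factor are
  closed and disjoint, and they cover $J'$. Hence $\la$ is a root of the same
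  factor throughout $J'$, say of the first one, which has degree $k\le n-1$. By
  Lemma~\ref{calculus}(2),
  $\|b_i\circ a\|_{k,J'}\le\|b_i\circ a\|_{n,J'}\le C(n,M)$ for all $i$.
  Theorem~\ref{endpoint} in degree $k$ shows that $\la$ is absolutely continuous
  on $J'$ and that
  \[
    \int_{E\cap J'}|\la'| \le C(n,M)\Big(\frac{|E\cap J'|}{|J'|}\Big)^{1/k}
    \le C(n,M)\Big(\frac{N|E|}{|J|}\Big)^{1/(n-1)},
  \]
  where we used $|E\cap J'|/|J'|\le1$ to lower the exponent. Now add up the $N$
  inequalities.
\end{proof}

\section{A special cover by intervals} \label{specialcover}

We need a decomposition of Whitney type. Geometrically, it cuts the graph of a
function $\rho$ in the upper half plane into arcs of hyperbolic length about
one.

\begin{proposition} \label{cover}
  Let $\rho : [0,1]\to[0,1]$ be absolutely continuous and $w:=1+|\rho'|$. Then
  $U:=\{\rho>0\}$ is the union of a countable family $\cJ$ of compact intervals
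  with disjoint interiors, such that each compact interval in $U$ meets only
  finitely many of them, and such that for $J\in\cJ$ and $r_J:=\max_J\rho$,
  \begin{equation} \label{coverprops}
    \min_J\rho\ge e^{-2}r_J, \qquad |J|\le 2r_J, \qquad r_J\le e^2\int_J w.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $V$ be a connected component of $U$ and let $\vh$ be a primitive of the
  locally integrable function $w/\rho$ on $V$. Since $w/\rho\ge1$ and
  $w/\rho\ge|(\log\rho)'|$, we have for $s<t$ in $V$
  \begin{equation} \label{phi}
    \vh(t)-\vh(s) \ge \max\big\{t-s,\ |\log\rho(t)-\log\rho(s)|\big\}.
  \end{equation}
  If an endpoint of $V$ does not belong to $V$, then $\rho$ vanishes there, and
  $|\vh|$ tends to infinity at this endpoint by \eqref{phi}. If both endpoints
  belong to $V$, then $V=[0,1]$. So $\vh$ maps $V$ homeomorphically onto $\R$,
  onto a closed half line, or onto a compact interval of length at least $1$.
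  In each case we can cut $\vh(V)$ into consecutive segments with lengths in
  $[1,2]$. Let $\cJ$ consist of their preimages, for all $V$. Then
  \[
    1\le\int_J\frac w\rho\le2, \qquad J\in\cJ.
  \]
  The upper bound and \eqref{phi} give the first inequality in
  \eqref{coverprops}. The other two follow because
  $1/r_J\le w/\rho\le e^2w/r_J$ on $J$.
\end{proof}

\section{Proof of Theorem \ref{endpoint}} \label{proofendpoint}

We argue by induction on $n$. For $n=1$ we have $\la=-a_1$, and
\eqref{setbound} is clear. Let $n\ge2$ and assume the theorem in all lower
degrees. In this section $C$ denotes constants that depend only on $n$.

\subsection*{Step 1: Normalization}

An affine change of the variable $t$ does not affect either side of
\eqref{setbound}, and rescaling by $r$ divides both sides by $r$. The case
$a\equiv0$ is trivial. So we may assume that
\begin{equation} \label{normalized}
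  I=[0,1] \quad\text{and}\quad \|a_j\|_{n,I}\le1, \quad j=1,\dots,n,
\end{equation}
and we must show that $\la$ is absolutely continuous with
\begin{equation} \label{goal}
  \int_E|\la'|\le C|E|^{1/n} \quad\text{for all measurable } E\subseteq I.
\end{equation}
We may also assume that $a_1=0$. Indeed, the Tschirnhausen transformation
changes $\la$ by $a_1/n$, and $\int_E|a_1'|\le|E|\le|E|^{1/n}$. By
Lemma~\ref{calculus}(2) we have $\|\tilde a_j\|_{n,I}\le C$, so rescaling by a
constant that depends only on $n$ restores \eqref{normalized}.

Let $\rho:=\si\circ a : [0,1]\to[0,1]$. By \eqref{size}, $\rho$ is the maximum
of the functions $|\Re a_j|^{1/j}$ and $|\Im a_j|^{1/j}$, to which
Proposition~\ref{prop:radicals} applies with $m=j$. Hence $\rho$ is absolutely
continuous, and almost everywhere $|\rho'|$ is at most the sum of the moduli of
their derivatives. Since $|G|^{1/j}\le|G|^{1/n}$ for $G\subseteq I$ and
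$j \le n$, the function $w:=1+|\rho'|$ satisfies
\begin{equation} \label{weight}
  \int_G w\le C|G|^{1/n} \quad\text{for all measurable } G\subseteq I.
\end{equation}
Let $U$, $\cJ$, and $r_J$ be given by Proposition~\ref{cover}. Fix a measurable
set $E\subseteq I$ and put
\[
  \theta_J := \Big(\frac{|E\cap J|}{|J|}\Big)^{1/(n-1)} \in[0,1],
  \qquad J\in\cJ.
\]

\subsection*{Step 2: The estimate on one interval}

Let $J\in\cJ$ and rescale by $r_J$, that is, consider $\ul a_j=a_j/r_J^j$ on
$J$. By the first inequality in \eqref{coverprops}, $\si(\ul a)=\rho/r_J$ takes
values in $[e^{-2},1]$, so $\ul a(J)\subseteq K$. In particular
$\|\ul a_j\|_{L^\infty(J)}\le\sqrt2$. By the second inequality in
\eqref{coverprops}, by \eqref{normalized}, and since $r_J\le1$,
\[
  |J|^n\|\ul a_j^{(n)}\|_{L^\infty(J)} \le 2^nr_J^{n-j}\le2^n.
\]
Lemma~\ref{calculus}(1) now gives $\|\ul a_j\|_{n,J}\le C$. Thus
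Proposition~\ref{prop:split} applies to the root $\la/r_J$ of $P_{\ul a}$. It
shows that $\la$ is absolutely continuous on $J$ and, together with the third
inequality in \eqref{coverprops}, that
\begin{equation} \label{local}
  \int_{E\cap J}|\la'| \le C\,\theta_J\,r_J \le C\,\theta_J\int_J w.
\end{equation}

\subsection*{Step 3: End of the proof}

For $0<u<1$ let $G_u$ be the union of all $J\in\cJ$ with $\theta_J>u$. These
intervals satisfy $|J|\le u^{1-n}|E\cap J|$, so that $|G_u|\le u^{1-n}|E|$. By
Tonelli's theorem and \eqref{weight},
\[
  \sum_{J\in\cJ}\theta_J\int_J w = \int_0^1\Big(\int_{G_u}w\Big)\,du
  \le C|E|^{1/n}\int_0^1u^{1/n-1}\,du = Cn\,|E|^{1/n}.
\]
Summing \eqref{local} over $\cJ$, we therefore obtain
\[
  \int_{E\cap U}|\la'|\le C|E|^{1/n}.
\]
In particular $\int_U|\la'|<\infty$. Each compact interval in $U$ is covered by
finitely many $J\in\cJ$, so $\la$ is absolutely continuous on it. Outside $U$ we
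have $P_a(Z)=Z^n$ and hence $\la=0$. By Lemma~\ref{extend}, $\la$ is absolutely
continuous on $I$ and \eqref{goal} holds. \qed

\section{Proof of Theorem \ref{main}} \label{proofmain}

The cases $n=1$ and $a\equiv0$ are clear. Otherwise we may assume, after
rescaling, that $\max_j\|a_j\|^{1/j}_{C^{n-1,1}([\al,\be])}=1$. Then all
derivatives of the $a_j$ of order $0,\dots,n$ are bounded by $1$.

Let $[t_0,t_1]\subseteq(\al,\be)$ have length at most $1$, and put
$I:=[t_0,t_0+1]$. We extend $a_j|_{[t_0,t_1]}$ to $I$ by its Taylor polynomial
of order $n-1$ at $t_1$. The extension $\hat a_j$ lies in $C^{n-1,1}(I)$ and
$\|\hat a_j\|_{n,I}\le\sum_{i\ge0}1/i!=e$. By Section~\ref{kato}, $P_{\hat a}$
has a continuous root on $I$ with the value $\la(t_1)$ at $t_1$. Using it to the
right of $t_1$, we extend $\la|_{[t_0,t_1]}$ to a continuous root of
$P_{\hat a}$ on $I$. Theorem~\ref{endpoint} and \eqref{Lp} show that $\la$ is
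absolutely continuous on $[t_0,t_1]$ and that
\[
  \int_{t_0}^{t_1}|\la'|^p\le C(n,p), \qquad 1\le p<n/(n-1).
\]
Every compact interval in $(\al,\be)$ is the union of at most
$2\max\{1,\be-\al\}$ such intervals $[t_0,t_1]$. By monotone convergence,
\[
  \int_\al^\be|\la'|^p\le C(n,p)\max\{1,\be-\al\},
\]
which is \eqref{bound}. Thus $\la$ is locally absolutely continuous with an
integrable derivative. So it is absolutely continuous and bounded on
$(\al,\be)$, and it belongs to $W^{1,p}((\al,\be))$. \qed

\end{document}
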